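\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\Sigma}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Selection by flatness]{Selection by flatness follows from one scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leplaideur studied a potential on the full shift with $Np+1$ symbols which vanishes on $N$ disjoint full $p$-shifts, and found that only the two flattest of them keep some mass at temperature zero. We give a short proof, for all parameters at once. The pressure solves a scalar equation, the masses are obtained by differentiating it, and at low temperature it reduces to a quadratic equation.

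The proof corrects the original statement in two places. In the open zone where both shifts survive, their weights are equal. On the critical lines the weights are asymptotically periodic in the logarithm of the temperature, and convergence can fail; we give a necessary and sufficient condition for it. The limits of the eigenmeasure and of the eigenfunction at the log-scale are also recovered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\mu_\be$ be the equilibrium state of $\be A$, where $A$ is a Lipschitz potential on a full shift. As the inverse temperature $\be$ tends to $+\infty$, $\mu_\be$ accumulates only on maximizing measures. It converges if $A$ is locally constant \cite{Bre,JP}, but not in general \cite{CH,CR,BGT}. The problem of selection is to tell which maximizing measures are reached.

Baraviera, Leplaideur and Lopes \cite{BLL} solved this problem for a potential on three symbols with two maximizing fixed points. Related potentials on two symbols are treated in \cite{BLM,BGT,LM}. Leplaideur \cite{Lep} replaced the two fixed points by $N$ full shifts, and singled out the two near which the potential is flattest.

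The proof in \cite{Lep} starts by finding the exponential rate of the pressure, through calibrated subactions, the Peierls barrier and a Max-Plus eigenvalue problem (a step later generalized in \cite{LM}). This rate is then used to estimate an auxiliary series $F$ by comparison with integrals. The eigenfunction is computed, a determinant is expanded, and five ranges of parameters are treated in turn.

We show that none of these steps is needed. The series $F$ has a two-term expansion which takes a few lines and \emph{requires no information on the pressure}. Inserted in the identity saying that the eigenmeasure has mass one, it gives a quadratic equation, and this equation contains the whole phase diagram.

Several ingredients are borrowed. The series $F$ and the use of conformality on rings come from \cite{BLL,Lep}. Characteristic equations for the pressure, and quadratic equations at critical parameters, appear in \cite{BLL,BGT} for two fixed points. Computing an equilibrium state by differentiating a characteristic equation is classical; Jenkinson and Pollicott \cite{JP} use it at low temperature for locally constant potentials. Log-periodic behavior of infinite products, and its study by the Mellin transform, are also classical \cite{dB,FGD}.

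\subsection{Settings}
\subsubsection{The shift and the potential}
Fix $N\ge2$, $p\ge1$ and $0<\theta<1$. The alphabet consists of one letter $u$ and of $N$ disjoint blocks $\CA_j=\{u_{1j},\dots,u_{pj}\}$. The one-sided full shift $(\Sg,\sigma)$ carries the distance $d(x,y)=\theta^{\min\{n\ge0:\,x_n\ne y_n\}}$. We write $\Sg_j=\CA_j^{\N}$ and $O_j=\bigsqcup_i[u_{ij}]$. The potential is
$$A(x)=-\al_{ij}\,d(x,\Sg_j)\ \text{ on }[u_{ij}],\qquad A(x)=-\al\ \text{ on }[u],$$
with positive coefficients; our $\al_{ij}$ is the $\al_{(j-1)p+i}$ of \cite{Lep}. Set $a_j=\al_{1j}$ and $\eta_{ij}=\al_{ij}-a_j$. As in \cite{Lep}, we assume
$$\eta_{ij}>0\ \text{ for }i\ge2,\qquad a_1<a_2,\qquad a_2<a_j\ \text{ for }j\ge3.$$
The uniform Bernoulli measure on $\Sg_j$ is denoted by $\mu_{top,j}$. It is also the eigenmeasure $\nu_{top,j}$ of the zero potential on $\Sg_j$.

\subsubsection{Thermodynamic formalism}
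Let $\CP=\CP(\be)$ be the pressure of $\be A$, and $\CL_\be\varphi(x)=\sum_{\sigma y=x}e^{\be A(y)}\varphi(y)$. We use three standard facts, the first two being valid for all Lipschitz potentials.
\begin{enumerate}
\item[(a)] There is a unique probability $\nu_\be$ with $\CL_\be^*\nu_\be=e^{\CP}\nu_\be$. The continuous solutions of $\CL_\be H=e^{\CP}H$ are the multiples of one positive function $H_\be$, normalized by $\int H_\be\,d\nu_\be=1$. The unique equilibrium state is $\mu_\be=H_\be\nu_\be$. See \cite[Ch.~1]{Bow}.
\item[(b)] For Lipschitz $\varphi$, the pressure of $\be A+s\varphi$ has derivative $\int\varphi\,d\mu_\be$ at $s=0$. See \cite[Prop.~4.10]{PP}.
\item[(c)] On a full shift the entropy is affine and upper semi-continuous, and only the uniform Bernoulli measure maximizes it. See \cite[Ch.~8]{Wal}.
\end{enumerate}
By (a), for a word $w$ of length $n$ and a Borel set $B$,
\begin{equation}\label{conf}
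\nu_\be(wB)=e^{-n\CP}\int_B e^{\be S_nA(wx)}\,d\nu_\be(x),\qquad S_nA=\sum_{k<n}A\circ\sigma^k.
\end{equation}
Limits are taken as $\be\to+\infty$, in the weak* topology for measures, and $f\sim g$ means $f/g\to1$.

\subsection{Results}
Set $\kappa=\frac\theta{1-\theta}$ and $\delta=\frac\kappa2(a_2-a_1)$. In this notation the zones of \cite{Lep} are
\begin{align*}
Z_1&:\ \delta<\min(\al,\theta a_2), & Z_3&:\ \delta=\al\le\theta a_2,\\
Z_2&:\ \delta>\min(\al,\theta a_2), & Z_4&:\ \delta=\theta a_2\le\al .
\end{align*}
Define
$$\psi_j(t)=\sum_{i=1}^pe^{-\eta_{ij}t},\qquad R(\be)=\prod_{k\in\Z}\frac{\psi_1(\theta^k\be)}{\psi_2(\theta^k\be)}.$$
The function $R$ is positive and continuous, and $R(\theta\be)=R(\be)$ (Lemma \ref{lem-ratio}). Let $\rho(\be)\in(0,1)$ be the positive root of
\begin{equation}\label{quad}
\rho^2+D\rho=1,\qquad D=D(\be)=\frac{\sqrt{R(\be)}}p\Big(e^{(\delta-\al)\be}+e^{(\delta-\theta a_2)\be}\Big).
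\end{equation}

\begin{theorem}\label{th1}
For all parameters, $\nu_\be\to\nu_{top,1}$.
\end{theorem}

\begin{theorem}\label{th2}
For all parameters,
\begin{equation}\label{main}
\mu_\be-\frac{\mu_{top,1}+\rho(\be)^2\mu_{top,2}}{1+\rho(\be)^2}\longrightarrow0 .
\end{equation}
So only the two flattest shifts can be selected. More precisely:
\begin{enumerate}
\item In $Z_1$, $\mu_\be\to\frac12(\mu_{top,1}+\mu_{top,2})$.
\item In $Z_2$, $\mu_\be\to\mu_{top,1}$.
\item In $Z_3\cup Z_4$, let $q=2$ on $Z_3\cap Z_4$ and $q=1$ elsewhere. Then \eqref{main} holds with $\rho$ replaced by
$$\rho_*(\be)=\frac{\sqrt{q^2R(\be)+4p^2}-q\sqrt{R(\be)}}{2p}>0 .$$
For every $t>0$, $\mu_\be$ converges along $\be=t\theta^{-n}$. The whole family converges if and only if $R$ is constant.
\end{enumerate}
\end{theorem}

For fixed $\theta$, $p$ and $(\eta_{ij})$, $\rho_*$ does not change as $(a_1,a_2,\al)$ moves within $Z_3\setminus Z_4$, within $Z_4\setminus Z_3$, or within $Z_3\cap Z_4$.

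\begin{corollary}\label{cor3}
Let $\gamma=\kappa a_1+\min(\delta,\al,\theta a_2)$. Then $\frac1\be\log H_\be$ converges uniformly to the calibrated subaction
$$V(x)=\begin{cases}-\kappa a_1d(x,\Sg_1)&\text{on }O_1\cup[u],\\
-\kappa a_1+\max\big(0,\gamma-\kappa a_jd(x,\Sg_j)\big)&\text{on }O_j,\ j\ge2.\end{cases}$$
\end{corollary}

\subsection{Discussion of the original statement}\label{sec-disc}
We refer to the arXiv text of \cite{Lep}, and have not compared it with the journal version. Theorem \ref{th2} covers all the parameters of \cite[Theorem~2]{Lep}. Its conclusion differs in two places when $p\ge2$, and in both the original statement is false.

First, the limit in $Z_1$ is given there as $\frac1{1+p^2}(\mu_{top,1}+p^2\mu_{top,2})$. The $p^2$ comes from a spurious factor $e^{-\CP}$ in \cite[Proposition~8]{Lep}, which has $e^{-\CP}F_j$ where our formula \eqref{char} has $F_j$. This can be tested at $\be=0$. Then $F_j=p/(Np+1-p)$, and only \eqref{char} gives the correct value $\nu_0(O_j)=p/(Np+1)$.

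Second, convergence is asserted there on the whole of $Z_3\cup Z_4$. In \cite[Lemma~6]{Lep} a sum is enclosed between two integrals which are treated as having the same expansion. Their difference tends to $\log p$, and a periodic term is lost. Subsection \ref{sec-osc} gives a counterexample to convergence on seven symbols.

\subsection{Plan of the paper}
Section \ref{sec-exact} gives the scalar equation and the masses. Section \ref{sec-F} expands $F$ and derives \eqref{quad}. Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor3} are proved in Sections \ref{sec-th1}, \ref{sec-th2} and \ref{sec-cor}. The complete proof of Theorem \ref{th2} consists of Sections \ref{sec-exact} and \ref{sec-F} and Subsection \ref{sec-sel}.

\section{An equation for the pressure and an expression for $\mu_\be(O_j)$}\label{sec-exact}

In this section $\be$ is fixed. Set
$$\phi_j(t)=\frac1p\sum_{i=1}^pe^{-\al_{ij}t},\qquad c_{j,n}=\prod_{k=1}^n\phi_j(\theta^k\be),\qquad c_j=\prod_{k=1}^\infty\phi_j(\theta^k\be).$$
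With $M=\kappa\max\al_{ij}$, the bounds $e^{-Mt/\kappa}\le\phi_j(t)\le1$ give
\begin{equation}\label{tail}
0<e^{-M\be\theta^n}c_{j,n}\le c_j\le c_{j,n}\le1 .
\end{equation}
The auxiliary functions are the power series
$$F_j=\sum_{n\ge1}c_{j,n}z^n,\qquad G_j=z\frac{dF_j}{dz}=\sum_{n\ge1}nc_{j,n}z^n .$$
Unless stated otherwise they are evaluated at $z=pe^{-\CP}$.

\begin{proposition}\label{prop-exact}
We have $z<1$ and
\begin{equation}\label{char}
\nu_\be(O_j)=\frac{F_j}{1+F_j},\qquad e^{-\CP-\al\be}+\sum_{j=1}^N\frac{F_j}{1+F_j}=1 .
\end{equation}
Moreover, with $W_0=e^{-\CP-\al\be}$ and $W_j=G_j/(1+F_j)^2$,
\begin{equation}\label{mass}
\mu_\be(O_j)=\frac{W_j}{W_0+W_1+\dots+W_N}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the rings $O_{j,n}=\{x:d(x,\Sg_j)=\theta^n\}$. We have $O_{j,0}=\Sg\setminus O_j$ and $O_{j,n}=\bigsqcup_iu_{ij}O_{j,n-1}$. By \eqref{conf}, $\nu_\be(O_{j,n})=z\phi_j(\theta^n\be)\nu_\be(O_{j,n-1})$, so that
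\begin{equation}\label{ring}
\nu_\be(O_{j,n})=c_{j,n}z^n\big(1-\nu_\be(O_j)\big),\qquad n\ge0.
\end{equation}
Also $1-\nu_\be(O_j)\ge\nu_\be([u])=e^{-\CP-\al\be}>0$. The rings are disjoint and $c_{j,n}\ge c_j>0$, which forces $z<1$. As \eqref{conf} gives $\nu_\be(\Sg_j)=z\nu_\be(\Sg_j)$, the set $\Sg_j$ is null. Summing \eqref{ring} over $n\ge1$ yields $\nu_\be(O_j)=F_j(1-\nu_\be(O_j))$. This is the first identity in \eqref{char}, and the second is $\nu_\be(\Sg)=1$.

Now fix $j$, and let $P(s)$ be the pressure of $\be A+s\mathbf 1_{O_j}$. The perturbation multiplies the weight of each letter of $\CA_j$ by $e^s$. The same computation thus gives the second identity in \eqref{char} with $P(s)$ in place of $\CP$, with $F_j$ evaluated at $pe^{s-P(s)}<1$, and with the other $F_l$ evaluated at $pe^{-P(s)}<1$. Differentiating at $s=0$, we get
$$W_j-P'(0)\,(W_0+W_1+\dots+W_N)=0 .$$
By (b), $P'(0)=\mu_\be(O_j)$.
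\end{proof}

\section{The auxiliary functions at low temperature}\label{sec-F}

Define $\eps>0$ by $e^{\CP}=p(1+\eps)$. Then $z=1/(1+\eps)$ and
$$\sum_{n\ge1}z^n=\frac1\eps,\qquad\sum_{n\ge1}nz^n=\frac{1+\eps}{\eps^2}.$$
The first lemma says that only the very long runs in $\CA_j$ and the runs of length one contribute to $F_j$.

\begin{lemma}\label{lem-F}
For every $j$,
$$F_j=\frac{c_j}\eps+(1+o(1))\frac zp\,e^{-\theta a_j\be},\qquad G_j=\frac{(1+\eps)c_j}{\eps^2}+o(1).$$
\end{lemma}

\begin{proof}
The two remainders are $\sum_n(c_{j,n}-c_j)z^n$ and $\sum_nn(c_{j,n}-c_j)z^n$. For $n\ge2$ we have $c_j\le c_{j,n}\le e^{-\theta^2a_j\be}c_{j,1}$. So their common first term is equivalent to $zc_{j,1}\sim\frac zpe^{-\theta a_j\be}$. By \eqref{tail}, $0\le c_{j,n}-c_j\le M\be\theta^nc_{j,n}$. So in both sums the other terms add up to at most
\[zc_{j,1}\cdot M\be e^{-\theta^2a_j\be}\sum_{n\ge2}n\theta^n=o(zc_{j,1}).\qedhere\]
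\end{proof}

\begin{lemma}\label{lem-ratio}
The product $R_j(\be)=\prod_{k\in\Z}(\psi_1/\psi_j)(\theta^k\be)$ is continuous on $(0,\infty)$, satisfies $R_j(\theta\be)=R_j(\be)$, and lies between two positive constants. Moreover
$$c_1/c_j\sim R_j(\be)\,e^{\kappa(a_j-a_1)\be}.$$
In particular $c_1/c_2\sim R(\be)e^{2\delta\be}$, and $c_j=o(c_2)$ for $j\ge3$.
\end{lemma}

\begin{proof}
Each $\psi_j$ equals $p$ at $0$ and tends exponentially fast to $1$ at infinity. Hence $|\log(\psi_1/\psi_j)(t)|\le C\min(t,1/t)$, and the series defining $\log R_j$ converges locally uniformly. Shifting $k$ gives the periodicity, and the bounds follow from it. Since $\phi_j(t)=\frac1pe^{-a_jt}\psi_j(t)$, the factors with $k\ge1$ have product $e^{-\kappa(a_j-a_1)\be}c_1/c_j$. Those with $k\le0$ have product $e^{O(1/\be)}$.
\end{proof}

\begin{proposition}\label{prop-key}
We have $\eps\to0$ and $F_j\to0$ for $j\ge2$, while $1+F_1\sim c_1/\eps$ tends to infinity exponentially fast. Moreover
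$$r:=\frac{\sqrt{c_1c_2}}\eps\sim\rho(\be).$$
\end{proposition}

\begin{proof}
Write \eqref{char} as
\begin{equation}\label{char2}
\frac1{1+F_1}=\frac zp\,e^{-\al\be}+\sum_{j\ge2}\frac{F_j}{1+F_j}.
\end{equation}
Keeping only the term $j=2$ gives $F_1F_2<1$. Since $F_j\ge c_j/\eps$, we get $r<1$. Therefore $c_2/\eps=r\sqrt{c_2/c_1}$ is exponentially small. By the two lemmas, $F_2$ is exponentially small too, and $F_j=o(F_2)$ for $j\ge3$. So \eqref{char2} becomes
\begin{equation}\label{char3}
\frac1{1+F_1}\sim\frac{c_2}\eps+\frac zp\big(e^{-\al\be}+e^{-\theta a_2\be}\big).
\end{equation}
Thus $F_1\to\infty$ exponentially fast, and Lemma \ref{lem-F} gives $1+F_1\sim c_1/\eps$. As $c_1\le1$, it follows that $\eps\to0$ and $z\to1$. Multiplying \eqref{char3} by $c_1/\eps=r\sqrt{c_1/c_2}$ and using Lemma \ref{lem-ratio}, we obtain
$$r^2+Dr\to1 .$$
Put $r=\lambda\rho$. By \eqref{quad}, $r^2+Dr=\rho^2\lambda^2+(1-\rho^2)\lambda$ lies between $\lambda$ and $\lambda^2$. Hence $|\lambda-1|\le|r^2+Dr-1|\to0$.
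\end{proof}

\section{Proof of Theorem 1: the limit of the eigenmeasure}\label{sec-th1}

Let $w\in\CA_1^n$. For every $x$ we have $S_nA(wx)\ge-Md(x,\Sg_1)$. By \eqref{char} and \eqref{ring}, each ring $O_{1,k}$ has $\nu_\be$-measure at most $1/(1+F_1)$. So \eqref{conf} and Proposition \ref{prop-key} give
\begin{align*}
\nu_\be([w])&\ge e^{-n\CP}\int\big(1-M\be\,d(x,\Sg_1)\big)\,d\nu_\be(x)\\
&\ge e^{-n\CP}\Big(1-\frac{M\be}{(1-\theta)(1+F_1)}\Big)\longrightarrow p^{-n}.
\end{align*}
There are $p^n$ such words and the total mass is one. Hence each of them has limit mass $p^{-n}$, and every other word of length $n$ has limit mass $0$. \qed

\section{Proof of Theorem 2: selection and oscillation for $\mu_\be$}\label{sec-th2}

\subsection{Selection}\label{sec-sel}
Lemma \ref{lem-F} and Proposition \ref{prop-key} give
\begin{equation}\label{W}
c_1W_0\to0,\qquad c_1W_1\to1,\qquad c_1W_j=\rho^2\,\frac{c_j}{c_2}+o(1)\quad(j\ge2).
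\end{equation}
Recall that $c_j=o(c_2)$ for $j\ge3$. By \eqref{mass},
\begin{equation}\label{weights}
\mu_\be(O_1)=\frac1{1+\rho^2}+o(1),\qquad\mu_\be(O_2)=\frac{\rho^2}{1+\rho^2}+o(1).
\end{equation}

These masses determine the accumulation points, by the usual entropy argument (cf.\ \cite{CLT}). Indeed $h_{\mu_\be}(\sigma)+\be\int A\,d\mu_\be=\CP>\log p$ and $A\le0$. Hence $h_{\mu_\be}(\sigma)>\log p$ and $|\int A\,d\mu_\be|\le\log(Np+1)/\be$. An accumulation point $\mu$ is therefore carried by $\{A=0\}=\bigsqcup_j\Sg_j$. By (c) its entropy is at least $\log p$, and so $\mu=\sum_j\mu(O_j)\mu_{top,j}$. The sets $O_j$ are open and closed, so \eqref{weights} and compactness prove \eqref{main}.

It remains to read \eqref{quad}, where $R$ lies between two positive constants. In $Z_1$, $D\to0$ and $\rho\to1$. In $Z_2$, $D\to\infty$ and $\rho\to0$. In $Z_3\cup Z_4$, $D-\frac qp\sqrt R\to0$ and $\rho-\rho_*\to0$. Finally $\rho_*(\theta\be)=\rho_*(\be)$. So $\rho_*$ is constant along each sequence $t\theta^{-n}$, and has a limit at infinity only if it is constant. Since $\rho_*$ is a strictly decreasing function of $R$, this happens exactly when $R$ is constant. \qed

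\subsection{Both behaviors occur on the critical lines}\label{sec-osc}
This subsection serves only to show that the alternative in item (3) cannot be removed.

If $\eta_{i1}=\eta_{i2}$ for all $i$, in particular if $p=1$, then $R=1$ and $\mu_\be$ converges. For $p=q=1$, $1/\rho_*$ is the golden mean, as in \cite{BLL}. The next proposition covers every potential with $p=2$, and a family of potentials for each larger $p$.

\begin{proposition}\label{prop-osc}
Assume $\eta_{i1}=\eta$ and $\eta_{i2}=\eta'$ for all $i\ge2$. If $p\ge3$, then $R$ is constant if and only if $\eta'/\eta\in\theta^\Z$. If $p=2$, then $R$ is constant if and only if $\eta'/\eta\in\theta^\Z$ or $2\in\theta^\Z$.
\end{proposition}

\begin{proof}
Let $p\ge3$. If $\eta'=\theta^m\eta$, the product
$$R(\be)=\prod_{k\in\Z}\frac{1+(p-1)e^{-\eta\theta^k\be}}{1+(p-1)e^{-\eta'\theta^k\be}}$$
telescopes to $p^{-m}$. Assume $\eta'/\eta\notin\theta^\Z$. On compact subsets of $\{\operatorname{Re}\be>0\}$ the $k$-th factor is $1+O(\theta^{|k|})$ for large $|k|$, so $R$ is meromorphic there. At $\be_0=(\log(p-1)+\mathrm i\pi)/\eta$ the numerator with $k=0$ vanishes. No denominator does, since this would require $\eta'\theta^k\operatorname{Re}\be_0=\log(p-1)$, that is $\eta'\theta^k=\eta$. So $R(\be_0)=0$, and by the identity theorem $R$ is not a positive constant on $(0,\infty)$.

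Let $p=2$ and $f=\log(\psi_1/\psi_2)$. Expanding the logarithms gives, for $\operatorname{Re}s>0$,
$$\int_0^\infty f(t)t^{s-1}dt=\big(\eta^{-s}-(\eta')^{-s}\big)(1-2^{-s})\,\Gamma(s)\,\zeta(1+s).$$
Since $f(t)=O(t)$ at $0$, this extends by continuity to $s=2\pi\mathrm in/\log\theta$, $n\in\Z\setminus\{0\}$. At these points the integral equals $\int_\theta^1\log R(t)\,t^{s-1}dt$. Up to normalization, these are the Fourier coefficients of non-zero index of $x\mapsto\log R(e^x)$. Now $\Gamma$ has no zero, and $\zeta$ has none on the line of real part $1$ \cite[Ch.~III]{Tit}. So the coefficient with $n=1$ vanishes only if $\eta'/\eta$ or $2$ belongs to $\theta^\Z$, and in that case they all vanish.
\end{proof}

For example, take $N=2$, $p=3$, $\theta=\frac12$, $\al=1$, with coefficients $(1,2,2)$ on $\CA_1$ and $(3,6,6)$ on $\CA_2$. Then $\delta=\al=1<\theta a_2$, so the parameters lie in $Z_3$. Here $\eta'/\eta=3$, and $\mu_\be$ does not converge.

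\section{The limit subaction: proof of Corollary 3}\label{sec-cor}

We first check directly a formula for the eigenfunction, which is found in \cite[Lemmas 11 and 12]{Lep}. The function
$$T_j(x)=\sum_{n\ge0}z^n\prod_{k=1}^n\phi_j\big(\theta^k\be\,d(x,\Sg_j)\big)$$
is continuous, equals $1+F_j$ outside $O_j$, and satisfies
$$e^{-\CP}\sum_ie^{\be A(u_{ij}x)}T_j(u_{ij}x)=T_j(x)-1 .$$
Let $H=1$ on $[u]$ and $H=T_j/(1+F_j)$ on $O_j$. By \eqref{char},
$$e^{-\CP}\CL_\be H=e^{-\CP-\al\be}+\sum_j\frac{T_j-1}{1+F_j}=1+\sum_j\Big(\frac{T_j}{1+F_j}-1\Big)=H .$$
So $H_\be=KH$ for a constant $K$. By \eqref{mass} and \eqref{W},
$$K=\frac{\mu_\be([u])}{\nu_\be([u])}=\frac1{W_0+\dots+W_N}\sim\frac{c_1}{1+\rho^2}.$$

Write $c_j(t)$ for the product $c_j$ with $t$ in place of $\be$. For $0\le t\le\be$,
$$0\le-\log c_j(t)-\kappa a_jt\le\sum_{k\ge1}\min\big(\log p,\,M\theta^k\be/\kappa\big)=O(\log\be).$$
Hence $\frac1\be\log K\to-\kappa a_1$. Since $\eps\sim\sqrt{c_1c_2}/\rho$ and $\max(1,D)\le1/\rho\le1+D$, we also get $\frac1\be\log\eps\to-\gamma$. Next, \eqref{tail} with $t=\be\,d(x,\Sg_j)$ in place of $\be$ gives
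$$1+c_j(t)/\eps\le T_j(x)\le1+c_j(t)/\eps+\kappa M\be .$$
Therefore $\frac1\be\log T_j(x)\to\max(0,\gamma-\kappa a_jd(x,\Sg_j))$ uniformly on $\Sg$. Take $x\notin O_j$ and note that $\kappa a_1<\gamma<\kappa a_2$. We find that $\frac1\be\log(1+F_j)$ tends to $\gamma-\kappa a_1$ for $j=1$, and to $0$ for $j\ge2$. Together these limits give $\frac1\be\log H_\be\to V$ uniformly. Applying $\frac1\be\log$ to $\CL_\be H_\be=e^{\CP}H_\be$ yields $V(x)=\max_{\sigma y=x}(A(y)+V(y))$, which says that $V$ is calibrated. \qed

\begin{remark}
By \eqref{ring}, $\int_{O_{j,n}}H\,d\nu_\be=(1+F_j)^{-2}\sum_{m\ge n}c_{j,m}z^m$ for $n\ge1$. The sum over $n$ is $W_j$. This confirms \eqref{mass} without using (b).
\end{remark}

\begin{remark}
The uniqueness assertion of \cite[Corollary~3]{Lep} holds for the subactions which are limits of $\frac1\be\log H_\be$, as we have just seen. It does not hold for all calibrated subactions. Each function $-\kappa a_jd(\cdot,\Sg_j)$ is calibrated, the maximum being attained at $y=u_{1j}x$ (this is observed in \cite{BLL} for their potential), and no two of them differ by a constant.
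\end{remark}

\begin{thebibliography}{99}

\bibitem{BLL} A.~T. Baraviera, R. Leplaideur and A.~O. Lopes, \emph{Selection of ground states in the zero temperature limit for a one-parameter family of potentials}, SIAM J. Appl. Dyn. Syst. 11 (2012); arXiv:1004.2848.

\bibitem{BLM} A.~T. Baraviera, A.~O. Lopes and J.~K. Mengue, \emph{On the selection of subaction and measure for a subclass of potentials defined by P.~Walters}, Ergodic Theory Dynam. Systems 33 (2013); arXiv:1106.5379.

\bibitem{BGT} R. Bissacot, E. Garibaldi and Ph. Thieullen, \emph{Zero-temperature phase diagram for double-well type potentials in the summable variation class}, Ergodic Theory Dynam. Systems 38 (2018); arXiv:1512.08071.

\bibitem{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Bre} J. Br\'emont, \emph{Gibbs measures at temperature zero}, Nonlinearity 16 (2003), 419--426.

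\bibitem{dB} N.~G. de Bruijn, \emph{On Mahler's partition problem}, Indag. Math. 10 (1948), 210--220.

\bibitem{CH} J.-R. Chazottes and M. Hochman, \emph{On the zero-temperature limit of Gibbs states}, Comm. Math. Phys. 297 (2010), 265--281.

\bibitem{CLT} G. Contreras, A.~O. Lopes and Ph. Thieullen, \emph{Lyapunov minimizing measures for expanding maps of the circle}, Ergodic Theory Dynam. Systems 21 (2001), 1379--1409.

\bibitem{CR} D. Coronel and J. Rivera-Letelier, \emph{Sensitive dependence of Gibbs measures at low temperatures}, J. Stat. Phys. 160 (2015), 1658--1683.

\bibitem{FGD} Ph. Flajolet, X. Gourdon and Ph. Dumas, \emph{Mellin transforms and asymptotics: harmonic sums}, Theoret. Comput. Sci. 144 (1995), 3--58.

\bibitem{JP} O. Jenkinson and M. Pollicott, \emph{An elementary proof of Br\'emont's theorem on the convergence of equilibrium measures at temperature zero}, arXiv:2610.19990.

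\bibitem{Lep} R. Leplaideur, \emph{Flatness is a criterion for selection of maximizing measures}, J. Stat. Phys. 147 (2012); arXiv:1201.5452.

\bibitem{LM} R. Leplaideur and J.~K. Mengue, \emph{On the selection of subaction and measure for perturbed potentials}, arXiv:2404.02182.

\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{Tit} E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Wal} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Math. 79, Springer, 1982.

\end{thebibliography}

\end{document}
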